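\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}

\begin{document}

\title{\bf Local and global $\C$-convexity without boundary regularity:
a homological approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A domain in the complex projective space $\PP^n$ is $\C$-convex if
every complex line that meets it does so in a topological disc. We prove that
for $n\geq 2$ this is a local property of the boundary, with no regularity
assumption. More generally, a local biholomorphism from a connected non-compact
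manifold into $\PP^n$ is injective, and has $\C$-convex image, as soon as each
of its local sheets is supported at every boundary point by a connected family
of complex hyperplanes. The proof identifies $\C$-convexity with a homological
form of two-convexity, imposed in all affine charts. As an application, we
characterize $\C$-convex domains with piecewise $C^2$ boundary by two
differential inequalities, one on the faces and one on the edges.
\end{abstract}

\section{Introduction.}

The convexity of a domain can be verified near its boundary points, by the
theorem of Tietze and Nakajima. So can holomorphic convexity, by the solution
of the Levi problem. Between these two notions lies $\C$-convexity
(\cite{APS}, \cite{H1}): a domain in the complex projective space $\PP^n$ is
\emph{$\C$-convex} if each of its non-empty intersections with a complex line
is homeomorphic to an open disc. The passage from local to global for this kind
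of convexity has been studied since the 1935 paper of Behnke and Peschl
\cite{BP}, under smoothness assumptions on the boundary. To our knowledge, the
problem has remained open for general domains, even for bounded Lipschitz ones.

Here we solve it for arbitrary boundaries. The domain need not even be assumed
to be one-sheeted:

\begin{thm}\label{main}
Let $F:X\to\PP^n$, $n\geq 2$, be a local biholomorphism, where $X$ is connected
and not compact. Suppose that every point of $\PP^n$ has an open neighborhood
$V$ whose pre-image is a disjoint union of open sets $X_\alpha$ such that
\vskip3pt
\noindent a) $F$ is injective on each $X_\alpha$.
\vskip3pt
\noindent b) Each $F(X_\alpha)$ has a support system in $V$.
\vskip3pt
\noindent Then $F$ is injective, and $F(X)$ is $\C$-convex.
\end{thm}

The term in b) is defined as follows. Let $D\subset V$ be open subsets of
$\PP^n$. A \emph{support system} for $D$ in $V$ is a compact set $\K$ of
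complex hyperplanes, none of which meets $D$, such that
\[
\K_z=\{h\in\K: z\in h\}
\]
is non-empty and connected for every $z\in V\cap\partial D$. If
$V\cap\partial D=\emptyset$ one may take $\K=\emptyset$. In the theorem, the
family $\{X_\alpha\}$ may be empty or infinite.

Both conclusions can fail if the hypotheses are dropped over a single point of
$\PP^n$. They can also fail if the sets $\K_z$ are allowed to consist of two
hyperplanes. Examples are given in Section 4.

For subdomains of $\PP^n$, and so for bounded domains in $\C^n$, one obtains
the following.

\begin{cor}\label{local}
For a domain $D\subsetneq\PP^n$, $n\geq 2$, the following are equivalent.
\vskip3pt
\noindent i) $D$ is $\C$-convex.
\vskip3pt
\noindent ii) Every point of $\partial D$ has an open neighborhood $V$ such that
$D\cap V=G\cap V$ for some $\C$-convex domain $G$.
\vskip3pt
\noindent iii) Every point of $\partial D$ has an open neighborhood $V$ such
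that, for all $z\in V\cap\partial D$, the complex hyperplanes through $z$ that
miss $D\cap V$ form a non-empty connected set.
\end{cor}

Behind these results is a description of $\C$-convexity in terms of ordinary
convex sets. By an \emph{affine chart} we mean the complement of a complex
hyperplane of $\PP^n$, with its natural affine structure.

\begin{thm}\label{char}
A domain $D\subsetneq\PP^n$, $n\geq2$, is $\C$-convex if and only if
\[
H_j(D\cap U',D\cap U;\Q)=0\quad\text{for all } j\geq 2
\]
whenever $U\subset U'$ are convex open subsets, possibly empty, of one and the
same affine chart.
\end{thm}

This leads to an explicit test. Say that $D$ has \emph{piecewise $C^2$ boundary}
if near each $a\in\partial D$ one has $D=\{\rho_1<0,\dots,\rho_m<0\}$, where the
$\rho_j$ are real $C^2$ functions that vanish at $a$ and have $\R$-linearly
independent differentials. We call $a$ a \emph{face point} if $m=1$, and an
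\emph{edge point} if $m=2$. Working in an affine chart, write
$\rho''(v)=\frac{d^2}{dt^2}\rho(a+tv)|_{t=0}$.

\begin{thm}\label{corners}
A domain $D\subsetneq\PP^n$, $n\geq 2$, with piecewise $C^2$ boundary is
$\C$-convex if and only if the following two conditions hold.
\vskip3pt
\noindent a) At each face point, $\rho_1''(v)\geq0$ whenever
$d\rho_1(v)=d\rho_1(iv)=0$.
\vskip3pt
\noindent b) At each edge point,
\[
\frac{\rho_1''(v)}{|d\rho_1(iv)|}+\frac{\rho_2''(v)}{|d\rho_2(iv)|}\geq 0
\]
whenever $d\rho_1(v)=d\rho_2(v)=0$ and $d\rho_1(iv)>0>d\rho_2(iv)$.
\end{thm}

No condition is needed at the points where three or more faces meet.

Let us compare these statements with earlier work. Extending \cite{BP},
Yuzhakov and Krivokolesko \cite{YK} considered bounded domains in $\C^n$ with
$C^1$ boundary whose complex tangent hyperplanes avoid the domain near the point
of tangency. Such a domain is $\C$-convex, and the tangent hyperplanes avoid it
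altogether (see \cite{H1}, Proposition 4.6.4, and \cite{M} for almost smooth
boundaries). Kiselman \cite{K2} proved the case of Theorem \ref{corners} in
which $D$ is a bounded domain in $\C^n$ without edges, and H\"ormander \cite{H2}
treated $C^{1,1}$ boundaries.

There are also negative results. Kiselman \cite{K1} showed that, for Lipschitz
boundaries, the existence of local supporting hyperplanes does not imply the
existence of global ones. Zelinskii \cite{Z} gave a smooth unbounded
counterexample in $\C^n$; see also \cite{K3}.

For arbitrary boundaries there is a global criterion: a bounded domain is
$\C$-convex if and only if, at each boundary point, the hyperplanes through that
point that miss the \emph{whole} domain form a non-empty connected set
(\cite{APS}, Theorem 2.5.2). Corollary \ref{local} localizes this criterion. At
a $C^1$ boundary point there is at most one supporting hyperplane, which is why
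connectedness does not appear in the smooth theory. We note that iii) asks for
one neighborhood $V$ serving all nearby boundary points, a uniformity that
\cite{YK} does not require in the $C^1$ case.

The proof of Theorem \ref{main} runs as follows. Small pieces of a $\C$-convex
domain need not be $\C$-convex, so one cannot patch them directly. We work
instead with the vanishing condition of Theorem \ref{char}, a homological
version of the Lefschetz property found by Gromov for smooth $k$-convex domains
(\cite{G}, \S$\frac12$; see also \cite{PP}). A support system yields this
condition for small convex sets, by a use of incidence sets and the
Vietoris--Begle theorem of the kind that is customary in the subject. The
condition then spreads to all convex sets by cutting off small caps, as in the
bump method of Andreotti and Grauert \cite{AG}.

In dimension two, the lines of a pencil that are parametrized by a round disc
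fill out the complement of a convex set in a suitable chart. This observation
turns the vanishing condition into the connectedness of the pre-images of lines.
Finally, we blow up a fiber of $F$ and use that the tautological bundle over
$\PP^1$ has Euler number $-1$. The non-triviality of this bundle was used to
bound fibers of local biholomorphisms by Nollet and Xavier \cite{NX} and by Chen
and Xavier \cite{CX}. We apply their obstruction in homological form, once to
prove injectivity and once more to show that the sections have no holes.

\section{Proof of the main result.}

All coefficients are rational. Homology is singular, cohomology is sheaf
cohomology, and $H^*_c$ denotes compact supports. Given a map $f:M\to N$ and
$S\subset N$, we write $M_S=f^{-1}(S)$. We shall use the following standard
facts about locally compact metrizable spaces (see \cite{B}).

\begin{itemize}
\item If $S$ is closed in $M$, there is an exact sequence
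\[
\cdots\to H^i_c(M\setminus S)\to H^i_c(M)\to H^i_c(S)
\xrightarrow{\ \delta\ } H^{i+1}_c(M\setminus S)\to\cdots,
\]
natural for proper maps. If $M$ is an oriented $m$-manifold, then
$H_j(M,M\setminus S)\cong H_c^{m-j}(S)$ (Poincar\'e duality).
\item A continuous map $f:M\to N$ has a Leray spectral sequence
$H^a_c(N;R^bf_!\Q)\Rightarrow H_c^{a+b}(M)$. The stalk of $R^bf_!\Q$ at $y$ is
$H^b_c(f^{-1}(y))$.
\item If $f$ is proper and onto, and the reduced cohomology of its fibers
vanishes in degrees less than $k$, then $f^*:H^i_c(N)\to H^i_c(M)$ is bijective
for $i<k$ and injective for $i=k$ (Vietoris--Begle).
\end{itemize}

Let $M$ be a manifold and $f:M\to\R^m$ a local homeomorphism. We say that $f$ is
\emph{two-convex over} an open set $O\subset\R^m$ if
\begin{equation}\label{two}
H_j(M_{U'},M_U)=0,\qquad j\geq 2,
\end{equation}
for all convex open sets $U\subset U'\subset O$. The empty set counts as convex.
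By duality, (\ref{two}) is equivalent to
\begin{equation}\label{twoc}
H^i_c(M_{U'\setminus U})=0,\qquad i\leq m-2.
\end{equation}
Since convex sets are empty or contractible, duality also gives
\begin{equation}\label{diff}
H^i_c(U'\setminus U)=0,\qquad i<m.
\end{equation}
A local biholomorphism $X\to\PP^n$ will be called \emph{two-convex} if
$X_A\to A$ is two-convex over $A$ for every affine chart $A$. This property
passes to the connected components of $X$.

We shall deduce Theorem \ref{main} from a more general statement.

\begin{thm}\label{strong}
Let $F:X\to\PP^n$, $n\geq2$, be a local biholomorphism, where $X$ is connected
and not compact. Suppose that $X_\Pi\to\Pi$ is two-convex for every complex
projective plane $\Pi\subset\PP^n$. Then $F$ is injective, and $F(X)$ is
$\C$-convex.
\end{thm}

The deduction rests on two lemmas.

\begin{lem}\label{support}
Let $D\subset V$ be open subsets of an affine chart of $\PP^n$, $n\geq2$, and
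let $\K$ be a support system for $D$ in $V$. Assume that
$\widetilde H^k(\K_z)=0$ for $k\leq 2n-4$ and $z\in V\cap\partial D$; this is
automatic if $n=2$. Then the inclusion of $D$ is two-convex over $V$.
\end{lem}

\begin{proof}
Let $U\subset U'\subset V$ be convex and open. Put $W=U'\setminus U$ and
\[
Z=\{(z,h)\in W\times\K: z\in h\}.
\]
The fiber of $Z\to\K$ over $h$ is $(U'\cap h)\setminus(U\cap h)$, a difference
of nested convex open sets in a real affine space of dimension $2n-2$. By
(\ref{diff}) and the Leray spectral sequence,
\begin{equation}\label{Z}
H^k_c(Z)=0,\qquad k\leq 2n-3.
\end{equation}

The other projection $\pi:Z\to W$ is proper, and its image misses $D$. Let
$S=W\cap\partial D$, and consider the commutative diagram with exact rows
\[
\begin{array}{ccccccc}
 & & H_c^{i-1}(S)&\xrightarrow{\ \delta\ }&H^i_c(W\setminus S)&\to&H^i_c(W)\\[2pt]
 & & \downarrow{\scriptstyle\pi^*}& &\downarrow{\scriptstyle\pi^*}& & \\[2pt]
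H_c^{i-1}(Z)&\to&H_c^{i-1}(Z_S)&\xrightarrow{\ \delta\ }&H^i_c(Z\setminus Z_S).& &
\end{array}
\]
The space $W\setminus S$ is the disjoint union of its open subsets $W\cap D$ and
$W\setminus\overline D$. Hence $H^i_c(W\cap D)$ is a direct summand of
$H^i_c(W\setminus S)$, and $\pi^*$ vanishes on this summand.

Take $i\leq 2n-2$ and $\alpha\in H^i_c(W\cap D)$. By (\ref{diff}) we have
$H^i_c(W)=0$, so $\alpha=\delta\beta$ for some $\beta\in H_c^{i-1}(S)$. Then
$\delta\pi^*\beta=\pi^*\alpha=0$, and (\ref{Z}) gives $\pi^*\beta=0$. The fibers
of $Z_S\to S$ are the sets $\K_z$, and $i-1\leq 2n-3$. By the Vietoris--Begle
theorem, $\beta=0$. Thus $\alpha=0$, which is (\ref{twoc}).
\end{proof}

\begin{lem}\label{caps}
If a local homeomorphism $f:M\to\R^m$ is two-convex over a neighborhood of each
point of $\R^m$, then it is two-convex over $\R^m$.
\end{lem}

\begin{proof}
By the exact sequence of the triple $(M,M_{U'},M_U)$, it is enough to show that
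$H_j(M,M_U)=0$ for all $j\geq 2$ and all convex open $U$. Let $c$ be a $j$-chain
in $M$ with boundary in $M_U$, and let $K\subset U$ be the image of the support
of $\partial c$.

There are a smooth function $\phi$ on $\R^m$ and a number $\kappa>0$ such that
\begin{equation}\label{phi1}
K\subset\{\phi<0\},\qquad \{\phi\leq0\}\subset U,
\end{equation}
\begin{equation}\label{phi2}
\phi(y)\geq\phi(x)+d\phi_x(y-x)+\kappa|y-x|^2\qquad\text{for all }x,y.
\end{equation}
If $U=\emptyset$, take $\phi=|x|^2+1$. Otherwise, choose affine functions
$\ell_1,\dots,\ell_p$ that are negative on $K$ and satisfy
$\bigcap\{\ell_\nu\leq0\}\subset U$, and take
$\phi=\sum e^{T\ell_\nu}+\kappa|x|^2-1$ with $T$ large and $\kappa$ small.

Let $P_t=\{\phi<t\}$. For $t>0$ the chain $c$ has a class in $H_j(M,M_{P_t})$,
and this class is zero for large $t$. Let $s$ be the infimum of those $t>0$ for
which it is zero. As $\phi$ is proper, $P_t\subset U$ for small $t>0$. It
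therefore suffices to prove that $s=0$.

Suppose that $s>0$, and let $\Sigma=\{\phi=s\}$. By compactness, there is $r>0$
such that $f$ is two-convex over the ball $B(x,r)$ for every $x\in\Sigma$. Fix
$0<\epsilon<\min(s,\kappa r^2/2)$, and for $x\in\Sigma$ consider the convex open
set
\[
Q_x=\{y: d\phi_x(y-x)<-\epsilon\}.
\]
From (\ref{phi2}) we get
\begin{equation}\label{cap}
P_0\subset Q_x,\qquad P_{s+\epsilon}\setminus Q_x\subset B(x,r).
\end{equation}
Since $x\notin\overline{Q_x}$, there are $x_1,\dots,x_N\in\Sigma$ such that the
closed set $\bigcap_k\overline{Q_{x_k}}$ misses $\Sigma$. On this closed set the
proper function $\phi$ omits a whole interval $[s-\eta,s+\eta]$, with
$0<\eta<\epsilon$. Define
\[
U_0=P_{s+\eta},\qquad U_k=U_{k-1}\cap Q_{x_k}\quad(1\leq k\leq N).
\]
Then $P_0\subset U_N\subset P_{s-\eta}$. By (\ref{cap}), the set
$U_{k-1}\setminus U_k$ lies in $B_k=B(x_k,r)$, so excision gives
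\[
H_j(M_{U_{k-1}},M_{U_k})\cong H_j(M_{U_{k-1}\cap B_k},M_{U_k\cap B_k})=0.
\]
Consequently each map $H_j(M,M_{U_k})\to H_j(M,M_{U_{k-1}})$ is injective. The
class of $c$ vanishes in $H_j(M,M_{U_0})$, hence in $H_j(M,M_{U_N})$, hence in
$H_j(M,M_{P_{s-\eta}})$. This contradicts the definition of $s$.
\end{proof}

\begin{proof}[Theorem \ref{strong} implies Theorem \ref{main}]
Let $\Pi$ be a plane, $A$ an affine chart of $\Pi$, and $y\in A$. Take $V\ni y$
and $X_\alpha$ as in Theorem \ref{main}, and let $\K$ be a support system for
$D_\alpha=F(X_\alpha)$ in $V$. If $D_\alpha$ meets $A$, no member of $\K$
contains $\Pi$. Hence $h\mapsto h\cap\Pi$ is a continuous map from $\K$ to the
space of lines in $\Pi$.

A boundary point $z\in V\cap A$ of $D_\alpha\cap A$, relative to $\Pi$, belongs
to $V\cap\partial D_\alpha$, and the lines $h\cap\Pi$ through $z$ form the image
of $\K_z$. So these lines are a support system for $D_\alpha\cap A$ in $V\cap A$.
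Apply Lemma \ref{support} in dimension two and take the direct sum over $\alpha$.
It follows that $X_A\to A$ is two-convex over $V\cap A$. By Lemma \ref{caps},
$X_\Pi\to\Pi$ is two-convex, and Theorem \ref{strong} applies.
\end{proof}

For a domain $G$, let $G^*$ be the compact set of all hyperplanes that miss $G$.
If $G$ is $\C$-convex, then $G^*_z$ is non-empty and acyclic for every
$z\notin G$. This known fact is recalled in the Appendix (Lemma \ref{dual}).

\begin{proof}[Theorem \ref{main} implies Corollary \ref{local}]
If i) holds, then ii) and iii) hold with $V=\PP^n$, by Lemma \ref{dual}. Under
ii), the same lemma shows that $G^*$ is a support system for $D\cap V$ in $V$.
Under iii), the set of all hyperplanes missing $D\cap V$ is such a system. Near
points off $\partial D$ the empty system will do. In both cases Theorem
\ref{main} applies to the inclusion of $D$.
\end{proof}

\begin{proof}[Theorem \ref{strong} implies Theorem \ref{char}]
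If $D$ is $\C$-convex and $A$ is an affine chart, use Lemmas \ref{dual} and
\ref{support} for the open set $D\cap A$, with $V=A$ and $\K=D^*$.

For the converse, every affine chart of a plane is an affine subspace of a chart
of $\PP^n$. So we need only check that, if $M\to\R^m$ is two-convex over $\R^m$,
the same is true of its restriction over the hyperplane $\R^{m-1}\times\{0\}$.
Let $W_0$ be a difference of nested convex open subsets of $\R^{m-1}$. The sets
\[
W=W_0\times\R,\qquad W_+=W_0\times(0,\infty),\qquad W_-=W_0\times(-\infty,0)
\]
are differences of nested convex open subsets of $\R^m$. In the exact sequence
\[
H^i_c(M_W)\to H^i_c(M_{W_0\times\{0\}})\to
H_c^{i+1}(M_{W_+})\oplus H_c^{i+1}(M_{W_-})
\]
the outer terms vanish for $i\leq m-3$. This is (\ref{twoc}) in dimension $m-1$.
\end{proof}

The rest of this section is devoted to Theorem \ref{strong}. We first show that
the case $n=2$ implies the general one.

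Let $Y$ be a component of $X_\Pi$, for some plane $\Pi$. If $Y$ is compact, it
covers the simply-connected manifold $\Pi$, and so is mapped bijectively onto it.
If $Y$ is not compact, the two-dimensional case shows that it is mapped
bijectively onto a $\C$-convex domain of $\Pi$. In both cases $F$ is injective
on $Y$, and $Y\cap X_l$ is connected for every line $l\subset\Pi$.

Write $x\sim x'$ if, for some line $l$, the points $x$ and $x'$ lie in the same
component of $X_l$. Suppose that $x\sim x'$ and $x'\sim x''$. The two lines
involved pass through $F(x')$, so they lie in a plane $\Pi$, and the three points
lie in one component of $X_\Pi$. By the previous paragraph, $x\sim x''$. Thus
$\sim$ is an equivalence relation. Its classes are open, because each point has a
neighborhood that is mapped biholomorphically onto a ball. As $X$ is connected,
there is only one class.

Any two points of $X$ therefore lie in a common $Y$. So $F$ is injective, and
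$X_l$ is connected for every line $l$. A non-empty $X_l$ is then a line section
of a single $Y$, and is a disc unless $l\subset F(X)$. If $l\subset F(X)$, then
for every plane $\Pi\supset l$ the component of $X_\Pi$ containing $X_l$ must be
compact, so that $\Pi\subset F(X)$. This would make $F$ bijective and $X$ compact.
Hence $F(X)$ is $\C$-convex.

\vskip10pt
From now on $n=2$, the manifold $X$ is connected and not compact, and
$F:X\to\PP^2$ is two-convex. We denote by $\check\PP^2$ the space of lines.

\begin{prop}\label{connected}
Every non-empty $X_l$ is connected.
\end{prop}

\begin{proof}
Consider
\[
T=\{(x_0,x_1,l)\in X\times X\times\check\PP^2: F(x_0),F(x_1)\in l\}.
\]
The projection $T\to X\times X$ is proper and onto, and each fiber is a point or
a pencil. Hence $T$ is connected. Call a triple \emph{joined} if $x_0$ and $x_1$
lie in the same component of $X_l$. Triples with $x_0=x_1$ are joined, so it
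suffices to show that being joined is a locally constant property on $T$.

Fix $(x_0,x_1,l)\in T$. For $k=0,1$, choose a neighborhood $N_k$ of $x_k$ that
is mapped biholomorphically onto a ball in some chart. Choose also a closed disc
$\sigma_k\subset N_k$ centered at $x_k$, whose image lies in a complex line other
than $l$. Let $\mathcal B$ be a ball around $l$ in an affine chart of
$\check\PP^2$, so small that every $l'\in\mathcal B$ meets $F(\sigma_k)$
transversally at a single interior point.

Give $\sigma_k$ its complex orientation. For $l'\in\mathcal B$, the Thom
isomorphism
\[
H_2(X,X\setminus X_{l'})\cong H_0(X_{l'})
\]
sends $[\sigma_k]$ to the class of the point $\sigma_k\cap X_{l'}$. Moreover,
$N_k\cap X_{l'}$ is connected. So a triple $(x_0',x_1',l')$ in
$T\cap(N_0\times N_1\times\mathcal B)$ is joined if and only if
\begin{equation}\label{discs}
[\sigma_0]=[\sigma_1]\quad\text{in } H_2(X,X\setminus X_{l'}).
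\end{equation}
We claim that if (\ref{discs}) holds for one line $l_0\in\mathcal B$, then it
holds for any other $l_1\in\mathcal B$.

The pencil spanned by $l_0$ and $l_1$ meets $\mathcal B$ in a round disc. Inside
it take a closed round disc $\Delta$ that has $l_0$ and $l_1$ as interior points,
and set
\[
U=\PP^2\setminus\bigcup_{l'\in\Delta}l'.
\]
In the chart $A=\PP^2\setminus l_0$, the remaining lines of the pencil are the
level sets of a complex affine function $w$, and $l_0$ corresponds to $w=\infty$.
The complement of $\Delta$ in the pencil is thus a Euclidean disc in the
$w$-plane. Its pre-image under $w$ is $U$, and so $U$ is a convex open subset
of $A$.

By two-convexity $H_2(X_A,X_U)=0$. Hence the map
\[
H_2(X,X_U)\to H_2(X,X\setminus X_{l_0})
\]
is injective. The boundaries of $\sigma_0$ and $\sigma_1$ lie in $X_U$, so
(\ref{discs}) for $l_0$ gives $[\sigma_0]=[\sigma_1]$ in $H_2(X,X_U)$. As
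$X_U\subset X\setminus X_{l_1}$, we obtain (\ref{discs}) for $l_1$.
\end{proof}

To compare the different curves $X_l$, introduce the incidence manifold
\[
I=\{(x,l)\in X\times\check\PP^2:F(x)\in l\},
\]
with its projections $p:I\to X$ and $q:I\to\check\PP^2$. The first is a
$\PP^1$-bundle, and the second is a submersion with fibers $X_l$. Let
$\mathcal R^b=R^bq_!\Q$, and let $\Omega=q(I)$ be the open set of lines that
meet $F(X)$.

\begin{lem}\label{sheaves}
The sheaf $\mathcal R^b$ is zero for $b\neq1,2$. The sheaf $\mathcal R^1$ is
constant on $\check\PP^2$. The restriction of $\mathcal R^2$ to $\Omega$ is the
constant sheaf $\Q$.
\end{lem}

\begin{proof}
Restriction from $X\times\check\PP^2$ to its closed subset $I$ gives a morphism
from the constant sheaf with stalk $H^b_c(X)$ to $\mathcal R^b$. At $l$, it is
the restriction map $H^b_c(X)\to H^b_c(X_l)$. Applying (\ref{twoc}) with
$U=\emptyset$ and $U'=\PP^2\setminus l$, we find that $H^i_c(X\setminus X_l)=0$
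for $i\leq2$. So the morphism is an isomorphism for $b=0,1$. Also $H^0_c(X)=0$,
because $X$ is connected and not compact.

The fibers of $q$ are oriented real surfaces. Hence $\mathcal R^b=0$ for $b>2$,
and integration along the fibers defines a morphism $\mathcal R^2\to\Q$. By
Proposition \ref{connected}, it is an isomorphism over $\Omega$.
\end{proof}

Fix $y\in F(X)$, and let $\Lambda\subset\Omega$ be the pencil of lines through
$y$. The complex surface $\widehat X=q^{-1}(\Lambda)$ is the blow-up of $X$ at
the discrete set $F^{-1}(y)$. The exceptional curves $E_x=\{x\}\times\Lambda$,
$x\in F^{-1}(y)$, are pairwise disjoint, and the normal bundle of each one is the
tautological bundle. Therefore
\begin{equation}\label{euler}
E_x\cdot E_x=-1,\qquad E_x\cdot E_{x'}=0\quad(x\neq x').
\end{equation}

\begin{lem}\label{inj}
The fiber $F^{-1}(y)$ is a single point.
\end{lem}

\begin{proof}
In the Leray spectral sequence of $\widehat X\to\Lambda\cong S^2$, the terms of
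total degree two are
\[
H^0(\Lambda;\mathcal R^2)=\Q,\qquad H^1(\Lambda;\mathcal R^1)=0,\qquad
H^2(\Lambda;\mathcal R^0)=0,
\]
by Lemma \ref{sheaves}. Thus $H_2(\widehat X)\cong H^2_c(\widehat X)$ has
dimension at most one. By (\ref{euler}), the classes $[E_x]$ are linearly
independent.
\end{proof}

\begin{lem}\label{miss}
Some line misses $F(X)$.
\end{lem}

\begin{proof}
Otherwise $\Omega=\check\PP^2$, and all the sheaves $\mathcal R^b$ are constant.
A constant sheaf on $\check\PP^2\setminus\Lambda\cong\C^2$ has compactly
supported cohomology only in degree four. The Leray spectral sequence then gives
$H^3_c(I\setminus\widehat X)=0$, and so $H^2_c(I)\to H^2_c(\widehat X)$ is onto.

On the other hand, the spectral sequence of the $\PP^1$-bundle $p$ gives an exact
sequence
\[
H^2_c(X)\xrightarrow{\ p^*\ }H^2_c(I)\to H^0_c(X)=0.
\]
Hence every class in $H^2_c(\widehat X)$ is pulled back from $X$. Such a class
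vanishes on $E_x$, which $p$ maps to a point. But the Poincar\'e dual of $E_x$
takes the value $-1$ on $E_x$, by (\ref{euler}).
\end{proof}

Since $y\in F(X)$ was arbitrary, Lemma \ref{inj} shows that $F$ is injective.
The constant sheaf $\mathcal R^1$ has a zero stalk, by Lemma \ref{miss}, and so
it vanishes. For every $l\in\Omega$, the set $F(X)\cap l\cong X_l$ is therefore a
connected open subset of $l$ with $H^0_c=H^1_c=0$. It is thus a proper subdomain
of the sphere with trivial first homology, that is, a disc. The proof of Theorem
\ref{strong} is complete, and with it those of Theorem \ref{main}, Corollary
\ref{local} and Theorem \ref{char}. \qed

\section{Domains with corners.}

In this section we prove Theorem \ref{corners}. Its conditions do not depend on
the defining functions, because $\rho_j''/|d\rho_j|$, restricted to
$\ker d\rho_j$, is the second fundamental form of the corresponding face. Nor do
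they depend on the chart. Indeed, a change of chart replaces the curve $a+tv$ by
$a+(t+\mu t^2+O(t^3))v$ for some $\mu\in\C$. When $d\rho_j(v)=0$, this adds
$2\,(\mathrm{Im}\,\mu)\,d\rho_j(iv)$ to $\rho_j''(v)$. The extra term is zero
in a), and the two extra terms cancel in b).

\vskip5pt
\noindent\textbf{Necessity.} Let $D$ be $\C$-convex. By Lemma \ref{dual}, some
hyperplane through a given face point $a$ misses $D$. It can only be the complex
tangent hyperplane. Hence $\rho_1(a+tv)\geq0$ for small $t$ and $v$ as in a), and
a) follows.

Suppose that b) fails at an edge point $a$, for a vector $v$. Rescale the
$\rho_j$ so that $d\rho_1(iv)=1$ and $d\rho_2(iv)=-1$. Choose $b\in\R$ with
$\rho_2''(v)<2b<-\rho_1''(v)$, and let $\gamma(t)=a+(t+ibt^2)v$. Then
\[
\rho_1(\gamma(t))=\big(b+\tfrac12\rho_1''(v)\big)t^2+o(t^2),\qquad
\rho_2(\gamma(t))=\big(-b+\tfrac12\rho_2''(v)\big)t^2+o(t^2).
\]
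So, if $\epsilon$ is small, $\gamma(t)\in D$ for $0<|t|\leq\epsilon$. Moreover,
the segment joining the points $a_\pm=a\pm i\epsilon v$ misses $D$, and
$a_\pm\notin\overline D$.

The section of $D$ by the affine line $a+\C v$ is connected. Join
$\gamma(\epsilon)$ to $\gamma(-\epsilon)$ within it, so as to close $\gamma$ up
to a loop $\Gamma$. This loop crosses the segment exactly once, so its winding
numbers around $a_+$ and $a_-$ are different. Take $u$ with $d\rho_1(u)<0$ and
$d\rho_2(u)<0$. For small $\tau>0$, the loop $\Gamma+\tau u$ lies in $D$, while
the points $a_\pm+\tau u$ do not. The section of $D$ by the translated line is
then not simply-connected, a contradiction.

\vskip5pt
\noindent\textbf{Sufficiency.} Assume a) and b). We first combine them into one
inequality, valid at all boundary points.

\begin{lem}\label{cone}
Let $a\in\partial D$, and let $\rho_j$, $j\in J$, be some of the defining
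functions that vanish at $a$. Suppose that $\lambda_j>0$ and $d\rho_j(v)=0$ for
$j\in J$, and that $\sum_J\lambda_j\,d\rho_j(iv)=0$. Then
$\sum_J\lambda_j\rho_j''(v)\geq0$.
\end{lem}

\begin{proof}
The differentials are independent, so $a$ is a limit of face points of any
prescribed $\rho_j$, and of edge points of any prescribed pair $\rho_j,\rho_k$.
By continuity, a) holds at $a$ for each $\rho_j$, and b) holds at $a$ for each
pair.

Put $\beta_j=d\rho_j(iv)$. The cone
$\{\lambda\in[0,\infty)^J:\sum\lambda_j\beta_j=0\}$ is generated by the
coordinate vectors $e_j$ with $\beta_j=0$, together with the vectors
$e_j/|\beta_j|+e_k/|\beta_k|$ with $\beta_j>0>\beta_k$. For these generators the
desired inequality is a) or b).
\end{proof}

By Theorem \ref{char} and Lemma \ref{caps}, it suffices to show that, in any
chart, the inclusion of $D$ is two-convex over a small ball $B=B(a_0,r)$ around
any point $a_0$. This is clear if $a_0\notin\partial D$. Otherwise we may assume
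that $D\cap B=\{\rho_1<0,\dots,\rho_m<0\}$, with the $d\rho_j$ independent
throughout $B$. As in Lemma \ref{caps}, it is enough to prove that
$H_k(D\cap B,D\cap U)=0$ for $k\geq2$ and convex open $U\subset B$.

Let $c$ be a relative $k$-cycle, and let $K$ be the support of $\partial c$. Take
a function satisfying (\ref{phi1}) and (\ref{phi2}), and add to it a small
positive multiple of $(r^2-|z-a_0|^2)^{-1}$. The result is an exhaustion $\phi$
of $B$ that has positive definite Hessian and still satisfies (\ref{phi1}). Fix
$C>0$ such that $\phi<C$ on the support of $c$. For $\epsilon>0$, the function
\[
\psi_\epsilon=\phi-\epsilon\sum_{j=1}^m\frac1{\rho_j}
\]
is a $C^2$ exhaustion of $D\cap B$. With $\lambda_j=\epsilon/\rho_j^2$,
\begin{equation}\label{grad}
d\psi_\epsilon=d\phi+\sum_j\lambda_j\,d\rho_j,
\end{equation}
\begin{equation}\label{hess}
\psi_\epsilon''(v)=\phi''(v)+\sum_j\lambda_j\rho_j''(v)
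+\sum_j\frac{2\lambda_j}{|\rho_j|}\,d\rho_j(v)^2 .
\end{equation}

\begin{lem}\label{index}
For all small $\epsilon$, at every critical point of $\psi_\epsilon$ in
$\{\psi_\epsilon\leq C+1\}$ the Hessian is positive definite on the subspace
$\{v:d\phi(iv)=0\}$, which has real codimension at most one.
\end{lem}

\begin{proof}
If not, there are $\epsilon_\nu\to0$, critical points $a_\nu$ of
$\psi_{\epsilon_\nu}$ in the compact set $\{\phi\leq C+1\}$, and unit vectors
$v_\nu$ such that $d\phi(iv_\nu)=0$ and $\psi''_{\epsilon_\nu}(v_\nu)\leq0$ at
$a_\nu$. We may assume that $a_\nu\to a$ and $v_\nu\to v$. By (\ref{grad}) and
the independence of the $d\rho_j$, the multipliers
$\epsilon_\nu/\rho_j(a_\nu)^2$ converge to numbers $\lambda_j\geq0$, and
$d\phi+\sum\lambda_j\,d\rho_j=0$ at $a$.

Let $J=\{j:\lambda_j>0\}$. For $j\in J$ we have $\rho_j(a_\nu)\to0$. The last sum
in (\ref{hess}) has non-negative terms and stays bounded, so $d\rho_j(v)=0$ for
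$j\in J$. Also $\sum_J\lambda_j\,d\rho_j(iv)=-d\phi(iv)=0$. Dropping the last sum
in (\ref{hess}) and passing to the limit, we get
\[
\sum_J\lambda_j\rho_j''(v)\leq-\phi''(v)<0.
\]
This is absurd if $J$ is empty, and contradicts Lemma \ref{cone} otherwise.
\end{proof}

Fix $\epsilon$ as in the lemma, so small that $\psi_\epsilon<0$ on $K$ and
$\psi_\epsilon<C$ on the support of $c$. Note that
$\{\psi_\epsilon\leq0\}\subset U$. Approximate $\psi_\epsilon$ in the fine $C^2$
topology by a smooth Morse exhaustion $\psi$ having $0$ and $C$ as regular values.
If the approximation is close enough, these three properties persist, and all
critical points of $\psi$ in $\{\psi\leq C\}$ have index at most one. By Morse
theory,
\[
H_k(\{\psi\leq C\},\{\psi\leq0\})=0,\qquad k\geq2.
\]
So $c$ is trivial in this group, and hence in $H_k(D\cap B,D\cap U)$. This proves
Theorem \ref{corners}. \qed

\section{Examples.}

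\noindent A) The hypotheses of Theorem \ref{main} are needed over every point of
$\PP^n$.
\vskip5pt

Let $R=\{1<|w|<2\}$ and $S=\{0<\mathrm{Re}\,\zeta<\log2\}$, and consider
\[
F:S\times\C\to\C^2\subset\PP^2,\qquad F(\zeta,z)=(e^\zeta,z).
\]
The lines $w_1=\text{const}$ have a common point $o$ at infinity. Let
$\pi:\PP^2\setminus\{o\}\to\PP^1$ be the projection from $o$, which extends $w_1$.
Given $y\neq o$, take $V=\pi^{-1}(N)$, where $N$ is a small disc around $\pi(y)$.
Then $F^{-1}(V)$ is a disjoint union of open sets, each mapped bijectively onto
$\pi^{-1}(N\cap R)$. The lines $w_1=b$, $b\in\partial R$, form a support system
for this image. Thus a) and b) hold near every point except $o$. Yet $F$ has
infinite fibers, and its image $R\times\C$ is not $\C$-convex.

\vskip10pt
\noindent B) The sets $\K_z$ must be connected.
\vskip5pt

Restrict the same map to $S\times\{|z|<1\}$. Its image is now bounded, and a)
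holds over a neighborhood of every point of $\PP^2$. Let $\K$ consist of the
lines $w_1=b$, $b\in\partial R$, and the lines $w_2=b$, $|b|=1$. These lines miss
the image, and each boundary point lies on one or two of them. Again the fibers
are infinite and the image is not $\C$-convex.

\vskip10pt
\noindent C) In Theorem \ref{corners}, condition b) does not follow from a).
\vskip5pt

Let $D=D_1\times D_2$, where the $D_j\subset\C$ are bounded domains with $C^2$
boundary, and let $\rho_j$ be the signed distance to $\partial D_j$. Condition a)
holds with equality. At an edge point, let $k_j$ be the curvature of
$\partial D_j$, and $\tau_j$ the unit tangent vector with $d\rho_j(i\tau_j)=1$.
The vectors in b) are $v=(s\tau_1,-t\tau_2)$ with $s,t>0$, and the inequality
reads $sk_1+tk_2\geq0$. It holds for all such $s,t$ exactly when $k_1,k_2\geq0$.
We recover the known fact that $D$ is $\C$-convex only when both factors are
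convex.

\vskip10pt
\noindent D) The equivalence of i) and ii) in Corollary \ref{local} fails for
$n=1$, and for compact sets.
\vskip5pt

An annulus agrees with a simply-connected domain near each of its boundary points.
The compact set $\R\PP^2\subset\PP^2$ agrees near each of its points with a
closed real disc, which is convex in an affine chart. Nevertheless, it meets the
complexification of any real line in a circle.

\section{Appendix.}

\begin{lem}\label{dual}
Let $G\subset\PP^n$, $n\geq2$, be a $\C$-convex domain, and let $z\notin G$. Then
the set $G^*_z$ of hyperplanes through $z$ that miss $G$ is non-empty, and
$\widetilde H^*(G^*_z)=0$.
\end{lem}

\begin{proof}
We quote the duality theorem for $\C$-convex sets (\cite{APS}, Section 2.3, in
particular Theorem 2.3.9). It says that the complement of $G$ is a union of
hyperplanes, and that $G^*$ is a $\C$-convex compact set. The latter means that,
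for every line $\Lambda$ of the dual projective space, $G^*\cap\Lambda$ is
connected or empty, and $\Lambda\setminus G^*$ is connected and non-empty. By
Alexander duality, the non-empty sets $G^*\cap\Lambda$ are acyclic.

In particular, we can choose $h_0\in G^*_z$. Let $N\cong\PP^{n-2}$ be the space of
pencils that contain $h_0$ and consist of hyperplanes through $z$. Put
\[
E=\{(h,\Lambda):\Lambda\in N,\ h\in G^*\cap\Lambda\},\qquad E_0=\{h_0\}\times N.
\]
By the Vietoris--Begle theorem, the projection $E\to N$ induces an isomorphism in
cohomology. It maps $E_0$ homeomorphically onto $N$, so $H^*_c(E\setminus E_0)=0$.
Since $E\setminus E_0$ is homeomorphic to $G^*_z\setminus\{h_0\}$, we conclude
that $\widetilde H^*(G^*_z)\cong H^*_c(G^*_z\setminus\{h_0\})=0$.
\end{proof}

\end{document}
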